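# Fock-space multifractality at strong disorder: the $W^{-2}$ law of the natural-orbital basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multifractal dimension $D_q$ of a strongly disordered interacting fermion chain depends on the orbitals used to build the Fock space. Numerically it is much smaller for the natural orbitals of the one-particle density matrix (OPDM) than for sites or Anderson orbitals. We determine how far this reduction can go. At large disorder strength $W$ we prove that $D_1\ge c/W^2$ in every orbital basis, even one optimized separately for each eigenstate. The local purity stays below $1-c/W^2$. Both bounds are uniform in the system size and do not assume many-body localization. They are also optimal in $W$. At fixed size we obtain the exact leading term of $D_q$ for all $q\ge1$. It is of order $1/W$ in the computational basis, in the Anderson basis and in the best state-independent basis. It is of order $1/W^2$ in the OPDM basis, whose coefficient is the smallest possible.

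## I. Introduction

Strong disorder can keep an interacting system from thermalizing. This phenomenon, many-body localization (MBL), is usually described by local integrals of motion (LIOMs) and is often pictured as localization in Fock space [1,2]. That localization is incomplete. An eigenstate spreads over exponentially many configurations, and its multifractal dimension $D_q$ lies between 0 and 1 [3–5]. In the computational basis, resonances between neighboring sites suggest $D_q\sim1/W$ [3,4].

Part of this spreading only reflects the choice of orbitals, so it is natural to use the eigenvectors of the OPDM instead [6]. Buijsman, Gritsev and Cheianov found eigenstates to be more compact in this basis [7]. Orito and Imura compared the computational, Anderson-localized (AL) and OPDM bases for up to 16 sites [8]. They found that $D_2$ nearly vanishes in the OPDM basis, and they traced its finite value in the other bases to the spatial extent of the LIOM orbitals.

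Later work introduced the smallest participation entropy over all orbital bases as a measure of complexity [9], and developed natural-orbital entropies as measures of fermionic non-Gaussianity [10]. Natural orbitals need not give the best expansion of a state [11]. Closest to the present work, Falcão, Zakrzewski and Sierant studied the fermionic antiflatness, whose density is one minus the local purity of Ref. [8]. They found numerically that it decays as $W^{-2}$, and explained this heuristically by rare resonances involving mostly four sites [12]. These results for the chain rest on finite-size numerics or on the LIOM picture. LIOMs have been constructed for related chains under an assumption on level spacings [13,14].

In this work we prove the $W^{-2}$ law as a lower bound at every system size, for the purity and for the participation entropy in all orbital bases. We need neither LIOMs nor information on level spacings. We then compute the exact strong-disorder coefficients in the three bases of Ref. [8] and show that natural orbitals are asymptotically optimal. The suppression seen in Ref. [8] therefore amounts to one extra power of $W$, and no choice of orbitals removes what remains.

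Section II introduces the model and states the results. Section III derives the lower bound and Sec. IV the asymptotic coefficients. Section V contains concluding remarks. The supporting estimates are proved in three appendices.

## II. The OPDM and the strong-disorder laws

We consider $L/2$ spinless fermions on a ring of even length $L\ge8$, with

$$H=H_W+T+V\mathcal V,\tag{1}$$

$$H_W=\sum_jW_jn_j,\qquad T=-t\sum_j(c_{j+1}^\dagger c_j+{\rm h.c.}),\qquad \mathcal V=\sum_jn_jn_{j+1}.$$

The $W_j$ are independent and uniform on $[-W,W]$. The couplings $t,V$ are fixed, real and nonzero. Up to a constant, this is the model of Ref. [8]. We write $U_s=e^{-isH}$ and $\Delta_j=W_j-W_{j+1}$.

### A. Local purity and multifractal dimension

Let $c^\dagger(f)=\sum_jf_jc_j^\dagger$, and let $e_i$ be the orbital of site $i$. The OPDM $\gamma$ of a state $\chi$ is defined by $\langle g|\gamma|f\rangle=\langle c^\dagger(f)c(g)\rangle_\chi$. Its eigenvectors are the natural orbitals (NO), with occupations $\rho_\alpha$. For a set of sites $R$ we define $F_R$, and with it the local purity $\mathcal P$:

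$$F_R(\chi)=\sum_{i\in R}(\gamma-\gamma^2)_{ii},\qquad \mathcal P=\frac1L\sum_\alpha(2\rho_\alpha-1)^2=1-\frac4LF_{\rm ring}.\tag{2}$$

Any orthonormal basis of $\mathbb C^L$ gives a basis of Slater determinants $\Phi_x$, which we call an orbital basis. For an eigenstate $\psi$ put $p_x=|\langle\Phi_x|\psi\rangle|^2$ and

$$S_q=\frac{\ln\sum_xp_x^q}{1-q},\qquad D_q=\frac{\overline{S_q}}{\ln\binom L{L/2}}.\tag{3}$$

Here $S_1$ is the Shannon entropy. The bar averages over the disorder and uniformly over the eigenstates, that is, at infinite temperature.

The superscripts site, AL and NO refer to the computational basis, the eigenorbitals at $V=0$, and any choice of natural orbitals of $\psi$. The superscript min denotes the minimum over all orbital bases, taken separately for each $\psi$.

### B. Two coupled dimers

Place one particle on sites 1, 2 and one on sites 3, 4, and suppress hopping between the two pairs. With $a=\Delta_1$ and $b=\Delta_3$, the Hamiltonian is, up to a constant,

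$$K(a,b)=\left(\tfrac a2\sigma^z-t\sigma^x\right)\otimes1+1\otimes\left(\tfrac b2\sigma^z-t\sigma^x\right)+V\,|2\rangle\langle2|\otimes|3\rangle\langle3|.\tag{4}$$

*No eigenvector of $K$ is a product.* Suppose $u\otimes w$ were one. The component of $K(u\otimes w)$ along $u^\perp\otimes w^\perp$ vanishes only if $u$ or $w$ is a site vector. If $u$ is a site vector, the component along $u^\perp\otimes w$ has modulus $|t|\neq0$. The case of $w$ is the same.

We write $\nu_k(a,b)\in[\frac12,1)$, $k=1,\dots,4$, for the larger Schmidt weights of the four eigenvectors.

### C. Lower bound at any system size

**Theorem 1.** *There are $c,W_0>0$, depending only on $t$ and $V$, such that for all $W\ge W_0$ and all even $L\ge8$,*

$$\overline{1-\mathcal P}\ge\frac c{W^2},\qquad \overline{S_q^{\min}}\ge\begin{cases}cL/W^2,&0<q\le1,\\ c\min(1,L/W^2),&q>1.\end{cases}\tag{5}$$

*As $L/W^2\to\infty$, with probability tending to one, these bounds hold individually for all but a vanishing fraction of the eigenstates.*

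Thus $D_1\ge c/W^2$ in the thermodynamic limit, in every orbital basis. The same bound holds for $D_2$ as long as $L\le W^2$.

### D. Comparison of the bases

Let $s_q(\nu)$ be the Rényi entropy of the distribution $(\nu,1-\nu)$. Define $\theta(a)\in(0,\pi)$ by $\cot\theta=a/2|t|$, and put

$$\begin{aligned}I_q^{\rm site}&=\int s_q\!\left(\cos^2\tfrac{\theta(a)}2\right)da,\qquad I_q^{\rm AL}=\int s_q\!\left(\cos^2\tfrac{\theta(a+V)-\theta(a)}2\right)da,\\ I_q^{\rm NO}&=\frac14\sum_{k=1}^4\iint s_q(\nu_k(a,b))\,da\,db.\end{aligned}\tag{6}$$

Let $\phi_1=\frac{L}{2(L-1)}$ and $\phi_2=\frac{L(L-2)}{4(L-1)(L-3)}$. These are the fractions of configurations with exactly one particle on a given pair of sites, and on each of two disjoint pairs.

**Theorem 2.** *Fix $L$ and $q\ge1$. The integrals (6) are finite and positive, and as $W\to\infty$,*

$$W\,\overline{S_q^{\rm site}}\to\tfrac12L\phi_1I_q^{\rm site},\qquad W\,\overline{S_q^{\rm AL}}\to\tfrac12L\phi_2I_q^{\rm AL},\tag{7}$$

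$$\lim W^2\,\overline{S_q^{\rm NO}}=\lim W^2\,\overline{S_q^{\min}}=\tfrac14L\phi_2I_q^{\rm NO},\tag{8}$$

$$W^2\,\overline{1-\mathcal P}\to\phi_2\sum_k\iint\nu_k(1-\nu_k)\,da\,db.\tag{9}$$

*If the orbital basis may depend on the disorder but is common to all eigenstates, then $\liminf W\,\overline{S_q}>0$, even for the best such basis.*

Equations (8) and (9) show that the uniform bounds on $S_1$ and $\mathcal P$ in Theorem 1 cannot be improved beyond the value of $c$.

For $q=2$ the integrands in Eq. (7) are logarithms of rational functions. Factorizing them and using $\int\ln\frac{a^2+\alpha^2}{a^2+\beta^2}\,da=2\pi(\alpha-\beta)$, for ${\rm Re}\,\alpha,{\rm Re}\,\beta>0$, gives

$$I_2^{\rm site}=2\pi(2-\sqrt2)|t|,\qquad I_2^{\rm AL}=2\pi\left[4|t|-\left(8t^2-\tfrac12V^2+\sqrt{64t^4+\tfrac14V^4}\right)^{1/2}\right].\tag{10}$$

Take $t=1/2$ and $V=1$, as in Ref. [8], and let $W\to\infty$ before $L\to\infty$. Then $WD_2^{\rm site}\to0.66$ and $WD_2^{\rm AL}\to0.13$, to two digits, while $W^2D_2^{\rm NO}\to I_2^{\rm NO}/(16\ln2)$.

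## III. From resonant cells to Fock-space entropy

The proof of Theorem 1 uses the dynamics only up to time 1. Such a short evolution already carries a determinant far from every determinant, while it leaves an eigenstate unchanged. An uncertainty relation turns this contrast into entropy. The same strategy was used for eigenfunctions on manifolds by Anantharaman and Nonnenmacher [15].

In this section and in Appendices A and B, constants $c,C$ do not depend on $L$ or on the potentials.

### A. Resonant cells

The polynomial $\det(K(a,b)-V)$ is not identically zero. We fix a compact rectangle $\mathcal B$ of positive area on which it has no zeros.

A *cell* consists of eight consecutive sites, labeled $-1,\dots,6$. We call it *$M$-resonant* if $(\Delta_1,\Delta_3)\in\mathcal B$ and its other five bonds have $|\Delta_j|\ge M$. Put $\Lambda=\{0,\dots,5\}$ and

$$\Pi=(1-n_0)(1-n_5)\,\mathbf 1[n_1+n_2=1]\,\mathbf 1[n_3+n_4=1].\tag{11}$$

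Appendix A proves the following. For every $\delta>0$ there are $M,\eta>0$, depending only on $\delta,t,V$, such that in any $M$-resonant cell and for any state $\chi$,

$$\langle\Pi\rangle_\chi\ge\delta\quad\Longrightarrow\quad\int_0^1F_\Lambda(U_s\chi)\,ds\ge\eta.\tag{12}$$

The state may be arbitrarily entangled with the rest of the ring.

### B. Overlap with Slater determinants

We need a concentration inequality for determinants with arbitrary, possibly extended, orbitals. Let $A$ be Hermitian and number conserving, and suppose that for $|\lambda|\le1$,

$$\sum_i\ \sum_{X=c_i,c_i^\dagger}\left\|e^{\lambda A/2}Xe^{-\lambda A/2}-X\right\|^2\le\Gamma\lambda^2.\tag{13}$$

Then every Slater determinant $\Phi$ satisfies

$$\ln\langle e^{\lambda A}\rangle_\Phi\le\lambda\langle A\rangle_\Phi+2\Gamma\lambda^2,\qquad|\lambda|\le1.\tag{14}$$

Now let $\Phi'$ be a determinant with OPDM $P$, and put $Q=1-P$. Define

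$$A_R=\sum_{i\in R}\left[c^\dagger(Qe_i)c(Qe_i)+c(Pe_i)c^\dagger(Pe_i)\right].\tag{15}$$

This operator satisfies $0\le A_R\le|R|$ and $A_R\Phi'=0$. Moreover $F_R(\chi)\le2\langle A_R\rangle_\chi$ for every state. To see this, write $e_i=Qe_i+Pe_i$, and use $\gamma-\gamma^2\le\gamma$ on the first part and $\gamma-\gamma^2\le1-\gamma$ on the second.

Applying Eq. (14) to $U_s^\dagger A_RU_s$ gives, for any two determinants, any nonempty $R$ and $|s|\le1$,

$$|\langle\Phi'|U_s|\Phi\rangle|^2\le\exp\left[-c\,F_R(U_s\Phi)^2/|R|\right].\tag{16}$$

Equations (14) and (16) are proved in Appendix B. The exponent involves $|R|$ rather than $L$, which is what preserves the power $W^{-2}$.

### C. Entropy of a single eigenstate

Set $\delta_0=1/48$, and fix $M,\eta$ from Eq. (12) with $\delta=\delta_0/4$. Consider $n\ge1$ disjoint resonant cells. Let $\Pi_{\rm tot}$ be the sum of their projectors, and let $R$ be the union of their sets $\Lambda$. Let $\psi$ be an eigenstate with $\langle\Pi_{\rm tot}\rangle_\psi\ge\delta_0n$.

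We will use the fact that a random variable in $[0,1]$ with mean at least $\delta_0/2$ is at least $\delta_0/4$ with probability at least $\delta_0/4$.

*Purity.* At least $\delta_0n/4$ cells have $\langle\Pi\rangle_\psi\ge\delta_0/4$. Since $\psi$ is stationary, each of them has $F_\Lambda(\psi)\ge\eta$. Hence $F_{\rm ring}(\psi)\ge cn$.

*The case $q>1$.* For one such cell and any determinant $\Phi'$,

$$\eta\le2\langle A_\Lambda\rangle_\psi\le12\left(1-|\langle\Phi'|\psi\rangle|^2\right).$$

Therefore $S_q\ge-\ln\max_xp_x\ge\eta/12$ in every orbital basis.

*The case $q\le1$.* It suffices to bound $S_1$. Fix any orbital basis. For every Hermitian $A$,

$$\langle A\rangle_\psi\le S_1+\sum_xp_x\ln\langle e^A\rangle_{\Phi_x}.\tag{17}$$

To prove this, let $A_0$ be diagonal in the basis, with entries $\ln p_x-\ln\langle e^A\rangle_{\Phi_x}$. The Golden–Thompson inequality gives

$$\langle A_0+A\rangle_\psi\le\ln{\rm tr}\,e^{A_0+A}\le\ln{\rm tr}\,(e^{A_0}e^A)=0.$$

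Vanishing $p_x$ are handled by a limit. This is the method of Frank and Lieb [16].

First take $A=\lambda\Pi_{\rm tot}$. The cells are disjoint, so $\Pi_{\rm tot}$ satisfies Eq. (13) with $\Gamma\le Cn$. Equations (14) and (17) give

$$\lambda\delta_0n\le S_1+\lambda\sum_xp_x\langle\Pi_{\rm tot}\rangle_{\Phi_x}+C\lambda^2n.$$

Choose $\lambda=\delta_0/4C$, with $C\ge1$. Either $S_1\ge\lambda\delta_0n/4$, which is the bound we want, or $\sum_xp_x\langle\Pi_{\rm tot}\rangle_{\Phi_x}\ge\delta_0n/2$. In the second case, choose $x$ with probability $p_x$ and a cell uniformly at random. Equation (12) then gives

$$\sum_xp_x\int_0^1F_R(U_s\Phi_x)\,ds\ge\tfrac14\delta_0\eta\,n.\tag{18}$$

Next take $A=\sum_y(\ln p_y)\,U_s^\dagger|\Phi_y\rangle\langle\Phi_y|U_s$. Because $\psi$ is an eigenstate, $\langle A\rangle_\psi=-S_1$. Equation (17) yields the state-dependent uncertainty relation of Coles and Piani [17],

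$$2S_1\ge-\sum_xp_x\ln\max_y|\langle\Phi_y|U_s|\Phi_x\rangle|^2.$$

We insert Eq. (16), average over $s\in[0,1]$, and use Jensen's inequality with Eq. (18). Since $|R|=6n$, the result is again $S_1\ge cn$.

Altogether, $\langle\Pi_{\rm tot}\rangle_\psi\ge\delta_0n$ implies

$$L(1-\mathcal P)\ge cn,\qquad S_1^{\min}\ge cn,\qquad S_q^{\min}\ge c\ \text{ for all }q.\tag{19}$$

### D. Averaging

Divide the ring into $\lfloor L/8\rfloor$ disjoint cells, and let $n$ count the resonant ones. For large $W$, the pair $(\Delta_1,\Delta_3)$ has density close to $(2W)^{-2}$ on $\mathcal B$. Given this pair, each of the other five conditions fails with probability $O(M/W)$. So $n$ is binomial, with success probability at least $c/W^2$.

The eigenstate average of $\langle\Pi\rangle_\psi$ equals the average over configurations. With $N=L/2\ge4$, it is

$$\frac{N(N-1)(N-3)}{2(2N-1)(2N-3)(2N-5)}\ge\frac1{24}=2\delta_0.$$

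Thus Eq. (19) applies to at least a fraction $\delta_0$ of the eigenstates. Averaging over $n$ proves Eq. (5).

Over configurations, the projectors of distinct cells have covariance $O(1/L)$, so $\Pi_{\rm tot}$ has variance at most $Cn$. By Jensen's inequality, this also bounds the variance of $\langle\Pi_{\rm tot}\rangle_\psi$ over eigenstates. Hence Eq. (19) fails for a fraction at most $C/n$. When $L/W^2\to\infty$, we have $n\ge cL/W^2$ with probability tending to one. This completes the proof of Theorem 1.

## IV. Exact coefficients in the different bases

In this section and in Appendix C, $L$ and $q\ge1$ are fixed, and constants may depend on them.

Let $\mathbf W=(W_1,\dots,W_L)$, and let $\mathcal M$ be the set of nonzero differences of configurations. It contains the bond vectors $e_j-e_{j+1}$. Two elements of $\mathcal M$ are linearly dependent only if they agree up to sign. Let $\mu_1=\min_{m\in\mathcal M}|m\cdot\mathbf W|$, attained at $\pm m_1$, and let $\mu_2$ be the minimum over $m\ne\pm m_1$.

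### A. Natural orbitals

Let $\mathcal G$ be the eigenstate average of $S_q^{\rm NO}$, $S_q^{\min}$ or $1-\mathcal P$, and let $\mathbb E$ be the disorder average. Appendix C shows that for large $u_0$,

$$\mathbb E[\mathcal G;\ \mu_2>u_0]\le Cu_0^{-1/20}\,W^{-2}.\tag{20}$$

It therefore suffices to treat $\mu_2\le u_0$, and to let first $W$ and then $u_0$ tend to infinity.

The event $\mu_2\le u_0$ is a finite union over planes $\mathcal F$ spanned by elements of $\mathcal M$. The event for $\mathcal F$ is that two independent $m\in\mathcal M\cap\mathcal F$ satisfy $|m\cdot\mathbf W|\le u_0$. Events of different planes overlap with probability $O(W^{-3})$.

For one plane write $\mathbf W=\xi+W\omega$, with $\xi\in\mathcal F$ and $\omega\perp\mathcal F$. Both variables are bounded, and their joint density is $2^{-L}W^{-2}$ on its support. For almost every $\omega$, configurations in different cosets of $\mathcal F$ separate in energy as $W\to\infty$. Within each coset the limiting Hamiltonian is, up to a constant,

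$$H_\xi=\sum_j\xi_jn_j+V\mathcal V+T_{\mathcal F},\tag{21}$$

where $T_{\mathcal F}$ keeps only the bonds whose vectors lie in $\mathcal F$.

On each coset the spectrum of $H_\xi$ is simple for almost every $\xi$. Indeed, its discriminant is a polynomial in $\xi$ that is nonzero at large generic $\xi$. The eigenvectors of $H$ therefore converge to those of $H_\xi$, and bounded convergence applies.

A plane contains at most two bond vectors, up to sign. All sites not touched by these bonds are frozen. The possibilities are as follows.

1. With at most one bond, or with two bonds sharing a site, at most three sites are active. Every state of fixed particle number on three orbitals is a determinant.
2. With two disjoint bonds that are not adjacent, the dimers do not interact. The eigenvectors are again determinants.
3. With bonds $(j,j+1)$ and $(j+2,j+3)$, the eigenvectors are determinants unless each dimer holds one particle. In that case they are the eigenvectors of $K(a,b)$. The frozen neighbors shift $a$ and $b$ by $0$ or $\pm V$.

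In the last case, the Schmidt decomposition gives the usual two-particle normal form [18],

$$\left[\sqrt\nu\,c^\dagger(f_1)c^\dagger(f_2)+\sqrt{1-\nu}\,c^\dagger(f_3)c^\dagger(f_4)\right]|{\rm frozen}\rangle,\tag{22}$$

with orthonormal $f_1,\dots,f_4$. The occupations of these orbitals are $\nu,\nu,1-\nu,1-\nu$, so $1-\mathcal P=16\nu(1-\nu)/L$.

For almost every $(a,b)$ we have $\nu\ne\frac12$. Otherwise the Hellmann–Feynman formula would give $\partial_aE=0$. At fixed $b$ this happens only at isolated $a$, since each eigenvalue branch is analytic and unbounded in $a$.

For $\nu\neq\frac12$, every natural-orbital basis expresses the state (22) with the two weights $\nu$ and $1-\nu$. A limit of natural-orbital bases is a natural-orbital basis of the limiting state. Hence $S_q^{\rm NO}\to s_q(\nu)$.

No other orbital basis does better. Take any determinant, remove the frozen particles, and project onto the four active sites. The result is a two-particle determinant of norm at most one. Its overlap with the state (22) is at most the largest singular value of the antisymmetric coefficient matrix, which is $\sqrt\nu$. Every distribution $p_x$ is thus majorized by $(\nu,1-\nu)$, and $S_q^{\min}=s_q(\nu)$. Since $S_q^{\min}$ is continuous in the state, it has the same limit as $S_q^{\rm NO}$.

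There are $L$ planes of the third type. In each, a fraction $\phi_2$ of the eigenstates contributes, and $(a,b)$ has limiting density $(2W)^{-2}$. As $u_0\to\infty$, the integration region fills the plane and the shifts drop out. This gives Eqs. (8) and (9). The integrals are finite by Eq. (20) and positive because $\nu_k<1$.

### B. Computational and AL bases

Suppose $u\le\mu_1<2u$ with $u$ large. All levels of $H_W$ are then at least $u$ apart. Each eigenstate, and each AL determinant, is within $C/u$ of its own configuration. So $S_q\le Cu^{-9/5}$ in both bases. This event has probability at most $Cu/W$. Summing over dyadic $u\ge u_0$ gives a contribution of at most $Cu_0^{-4/5}/W$.

For $\mu_1\le u_0$ we repeat the preceding argument with lines $\mathcal F$ in place of planes. The AL determinants converge to the eigenvectors of Eq. (21) at $V=0$. Only the $L$ lines spanned by a bond vector contribute, and $a=\Delta_j$ has limiting density $1/2W$.

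A single particle on the bond has Bloch angle $\theta(a+\zeta V)$, where $\zeta=n_{j-1}-n_{j+2}$. In the computational basis this contributes for a fraction $\phi_1$ of the eigenstates. The AL orbitals have angle $\theta(a)$, so in their basis only the fraction $\phi_2$ with $\zeta\ne0$ contributes. This proves Eq. (7).

### C. State-independent bases

In the last limit, the eigenbasis contains determinants with dimer angles $\theta(a)$ and $\theta(a+V)$. Their OPDMs do not commute, whereas the OPDMs of determinants in one orbital basis do. The eigenstate average of $S_q$ is therefore positive in every common orbital basis.

Its minimum over the compact set of bases is positive and depends continuously on the eigenvectors. Bounded convergence on the event $\mu_1\le u_0$ gives the last assertion of Theorem 2.

## V. Concluding remarks

The hierarchy of bases observed in Ref. [8] has a simple origin. One resonant bond, of probability about $1/W$, produces an orbital whose shape depends on the neighboring occupations. No basis common to all eigenstates can follow that dependence, but the natural orbitals can. Two adjacent resonant bonds, of probability about $1/W^2$, produce correlations that no orbitals absorb. Theorem 1 shows that the rest of the ring cannot cancel them, whether it is localized or thermal.

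The results have three limitations. The constant in Theorem 1 comes from a compactness argument and is not explicit. For $q>1$, the extensive lower bound is proved only for $L\lesssim W^2$. Finally, the matching upper bounds are taken at fixed $L$. Extending them to $L\to\infty$ at fixed $W$ would amount to proving that eigenstates of the model (1) fail to thermalize.

## Appendix A: Proof of Eq. (12)

Suppose the statement fails. Then there is a sequence of rings, $M$-resonant cells and states with $M\to\infty$, $\langle\Pi\rangle_\chi\ge\delta$ and $\int_0^1F_\Lambda\,ds\to0$.

We use the interaction picture $\chi_s=e^{isH_W}U_s\chi$, which does not change $F(s)=F_\Lambda(U_s\chi)$. The generator is $T(s)+V\mathcal V$, where $T(s)$ is $T$ with phases on its bonds.

We have $\|[\mathcal V,c(f)]\|\le4\|f\|$. To see this, split $f$ between the two sublattices. For each part, the commutator is a linear combination of annihilators on one sublattice, with coefficients that are occupations on the other. Consequently, the OPDM $\gamma_s$ and the reduced state on $\Lambda$ are Lipschitz in $s$, uniformly along the sequence.

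### 1. Approximate Wick theorem

If $l$ is supported in $\Lambda$ and $\|l\|\le1$, the definition of the OPDM gives

$$\|c((1-\gamma_s)l)\chi_s\|^2,\ \ \|c^\dagger(\gamma_sl)\chi_s\|^2\ \le\ \langle l|\gamma_s-\gamma_s^2|l\rangle\le F(s).\tag{A1}$$

Thus $c(l)=c((1-\gamma_s)l)+c(\gamma_sl)$ is the sum of an approximate annihilator of the ket and one of the bra. The same holds for $c^\dagger(l)$. The usual proof of Wick's theorem then shows that all moments on $\Lambda$ are quasi-free up to $O(\sqrt{F(s)})$.

Pass to a subsequence along which $(a,b)$ converges and the reduced states converge uniformly in $s$. The limit $\varrho_s$ is quasi-free for almost every $s$, and hence for all $s\in[0,1]$ by continuity.

### 2. The central sites cannot be both empty and full

Let $I=\{1,2,3,4\}$, let $\gamma_I$ be the restriction of $\gamma_0$ to $I$, and put $D=\det(1-\gamma_I)$. We show that

$$D^4\det\gamma_I\to0.\tag{A2}$$

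We may assume $D>0$. Take $l=D(1-\gamma_I)^{-1}e_2$ and $l'=D(1-\gamma_I)^{-1}e_3$. These vectors are supported in $I$ and have norm at most one. Put

$$f=(1-\gamma_s)l,\quad f'=(1-\gamma_s)l',\quad h=\gamma_sl,\quad h'=\gamma_sl',$$

$$B_1=c(f),\quad B_2=c(f'),\quad B_3=c^\dagger(h'),\quad B_4=c^\dagger(h).$$

By Eq. (A1), $g(s)=\langle B_4B_3B_2B_1\rangle_{\chi_s}$ is $O(\sqrt F)$.

In $dg/ds$, every term that still ends in $B_1$ is $O(\sqrt F)$. The remaining term is $\langle B_4B_3B_2X\rangle$, with

$$X=\partial_sB_1+i[T(s),B_1]-iV[B_1,\mathcal V],\qquad\|X\|\le C.$$

Moving the $B_k$ to the right replaces this product by $\{B_4,[B_3,\{B_2,X\}]\}$, up to $O(\sqrt F)$. This nested commutator vanishes on the part of $X$ linear in the fermion operators. Evaluating it on the cubic part gives

$$\frac{dg}{ds}=-iVY(s)+O(\sqrt F),\qquad Y=\sum_jw_j(f,f')^*\,w_j(h,h'),\tag{A3}$$

where $w_j(f,f')=f_jf'_{j+1}-f_{j+1}f'_j$.

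The function $Y$ is uniformly Lipschitz. Integrate Eq. (A3) by parts against a smooth probability density supported in $(0,\varepsilon)$. This gives

$$|VY(0)|\le C\varepsilon+C_\varepsilon\int_0^1\sqrt F\,ds.$$

Since $\varepsilon$ is arbitrary, $Y(0)\to0$.

We now bound $Y(0)$ from below. Outside $I$ we have $f=-h$ and $f'=-h'$, so every bond disjoint from $I$ contributes a nonnegative term. This is why distant correlations cannot cancel the local contribution.

On $I$ we have $f=De_2$ and $f'=De_3$. Among the bonds meeting $I$, only $(2,3)$ contributes. Its term is $D^4$ times the $\{2,3\}$ principal minor of $\gamma_I(1-\gamma_I)^{-1}$. This matrix is at least $\gamma_I$, and $0\le\gamma_I\le1$, so the minor is at least $\det\gamma_I$. Thus $Y(0)\ge D^4\det\gamma_I$, proving Eq. (A2).

In the quasi-free state $\varrho_0$, the probabilities that $I$ is empty and full are the limits of $D$ and $\det\gamma_I$. At least one of them is therefore zero.

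### 3. The limiting dynamics

Define

$$G=\sum_j\frac t{\Delta_j}\left(c_{j+1}^\dagger c_j-c_j^\dagger c_{j+1}\right),\tag{A4}$$

with the sum over the five detuned bonds. Then $\|G\|\le C/M$, and $[G,H_W]$ is minus the hopping on those bonds. Also $\|[G,T+V\mathcal V]\|\le C/M$, by locality. Thus $e^GHe^{-G}=H_*+O(1/M)$, where $H_*$ is $H$ without these five hoppings. It follows that $\|U_s-e^{-isH_*}\|\le C/M$ for $s\in[0,1]$.

The Hamiltonian $H_*$ conserves $n_0$ and $n_5$. When both vanish, $I$ decouples from the rest of the ring. Let $\tau_s$ be the state on $I$ obtained by conditioning $\varrho_s$ on $n_0=n_5=0$. This event has probability at least $\delta$. Conditioning on empty modes preserves quasi-free states.

Up to on-site phases, $\tau_s=e^{-isH'}\tau_0e^{isH'}$, where

$$H'=\tfrac a2(n_1-n_2)+\tfrac b2(n_3-n_4)-t(c_2^\dagger c_1+c_4^\dagger c_3+{\rm h.c.})+V(n_1n_2+n_2n_3+n_3n_4).$$

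Hence $e^{-isH'}\tau_0e^{isH'}$ is quasi-free for all $s\in[0,1]$. Its probabilities of being empty and full are conserved, and one of them vanishes by Step 2. Some natural orbital of this state is therefore surely occupied or surely empty. In either case, every two-particle vector in its range is a determinant.

Since $\langle\Pi\rangle\ge\delta$, the range of $\tau_0$ contains a two-particle vector $v$ whose block

$$z=\begin{pmatrix}v_{13}&v_{14}\\v_{23}&v_{24}\end{pmatrix}$$

is nonzero. Under $H'$, this block evolves with $K(a,b)$, while $v_{12}$ and $v_{34}$ each have energy $V$. The Plücker relation for the determinant $e^{-isH'}v$ reads

$$\det\left(e^{-isK}z\right)=v_{12}v_{34}\,e^{-2iVs},\qquad0\le s\le1.$$

Decompose $z=\sum_Ez_E$ into eigenvectors of $K$, and take the largest $E$ with $z_E\ne0$. The coefficient of $e^{-2iEs}$ on the left is $\det z_E$. It is nonzero because $K$ has no product eigenvector. Linear independence of exponentials then forces $E=V$, which the choice of $\mathcal B$ excludes. This contradiction proves Eq. (12).

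## Appendix B: Proof of two formulas in Sec. III B

### 1. Proof of Eq. (14)

We follow the familiar route from a transportation inequality to concentration. Quantum versions of it appear in Ref. [19].

Complete the occupied orbitals of $\Phi$ to an orthonormal basis $u_\alpha$. Put $d_\alpha=c(u_\alpha)$ for empty orbitals and $d_\alpha=c^\dagger(u_\alpha)$ for occupied ones, so that $d_\alpha\Phi=0$. If $\mathcal L$ is a linear map from operators to vectors, unitary invariance of the Hilbert–Schmidt norm gives

$$\sum_\alpha\|\mathcal L(d_\alpha)\|^2\le\sum_i\left(\|\mathcal L(c_i)\|^2+\|\mathcal L(c_i^\dagger)\|^2\right).\tag{B1}$$

Let $\chi$ be $e^{\lambda A/2}\Phi$, normalized. It is annihilated by each $e^{\lambda A/2}d_\alpha e^{-\lambda A/2}$. Equations (13) and (B1) therefore give

$$\mathcal N:=\sum_\alpha\|d_\alpha\chi\|^2\le\Gamma\lambda^2.$$

Introduce a second copy of the modes, $d'_\alpha$, and put

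$$\Psi_\vartheta=e^{\vartheta J}(\chi\otimes\Phi),\qquad J=\sum_\alpha\left(d_\alpha^\dagger d'_\alpha-d_\alpha'^\dagger d_\alpha\right).$$

This rotates the two copies into each other. The expectation of $A$ on the first copy is $\langle A\rangle_\chi$ at $\vartheta=0$ and $\langle A\rangle_\Phi$ at $\vartheta=\pi/2$. Also $\sum_\alpha\|d'_\alpha\Psi_\vartheta\|^2=\mathcal N\sin^2\vartheta$.

Letting $\lambda\to0$ in Eq. (13) and using Eq. (B1) gives $\sum_\alpha\|[A,d_\alpha]\Psi_\vartheta\|^2\le4\Gamma$. By the Cauchy–Schwarz inequality,

$$\left|\partial_\vartheta\langle A\rangle\right|=\Big|\sum_\alpha\left\langle[A,d_\alpha^\dagger]d'_\alpha-d_\alpha'^\dagger[A,d_\alpha]\right\rangle\Big|\le4\sqrt{\Gamma\mathcal N}\,\sin\vartheta.$$

Hence $|\langle A\rangle_\chi-\langle A\rangle_\Phi|\le4\Gamma|\lambda|$. Since $\langle A\rangle_\chi=\partial_\lambda\ln\langle e^{\lambda A}\rangle_\Phi$, integration gives Eq. (14).

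### 2. Proof of Eq. (16)

Up to a constant, $A_R$ is the one-body operator with matrix $\mathsf k=Q1_RQ-P1_RP$. Here $\|\mathsf k\|\le1$ and $\sum_j\|\mathsf ke_j\|^2\le|R|$. For $|\lambda|\le1$, conjugation by $e^{\lambda A_R/2}$ changes a Majorana operator at site $j$ by at most $C|\lambda|\,\|\mathsf ke_j\|$ in norm.

We use the following standard consequence of the fermionic Lieb–Robinson bound [20]. For every $\kappa>0$ and $|s|\le1$,

$$U_sc_iU_s^\dagger=\sum_{r\ge0}O_{i,r},\qquad\|O_{i,r}\|\le C_\kappa e^{-\kappa r},$$

where $O_{i,r}$ is supported within distance $r$ of $i$. The constant is independent of the potentials, which enter the interaction picture only through phases.

Expand $O_{i,r}$ in Majorana monomials. There are at most $4^{2r+1}$ of them, each of degree at most $4r+2$ and with coefficient at most $\|O_{i,r}\|$. Telescoping each monomial shows that the conjugation changes $O_{i,r}$ by at most

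$$C^{r+1}|\lambda|\,\|O_{i,r}\|\sum_{|j-i|\le r}\|\mathsf ke_j\|.$$

For $\kappa$ large, the sum over $r$ is at most $C|\lambda|\sum_je^{-|i-j|}\|\mathsf ke_j\|$. The same holds for $c_i^\dagger$. Young's convolution inequality shows that $U_s^\dagger A_RU_s$ satisfies Eq. (13) with $\Gamma\le C|R|$.

For $0\le\lambda\le1$ we have $e^{-\lambda A_R}\ge|\Phi'\rangle\langle\Phi'|$. Equation (14) then gives

$$|\langle\Phi'|U_s|\Phi\rangle|^2\le\exp\left[-\tfrac12\lambda F_R(U_s\Phi)+C\lambda^2|R|\right].$$

Take $C\ge1$ and $\lambda=F_R/(4C|R|)\le1$ to obtain Eq. (16).

## Appendix C: Proof of Eq. (20)

Let $\iota(\psi)=1-\max_\Phi|\langle\Phi|\psi\rangle|^2$, the maximum being over all determinants. Let $s_1$ be the binary entropy, as in Sec. II D. Subadditivity of the Shannon entropy gives

$$S_q^{\min}\le S_q^{\rm NO}\le S_1^{\rm NO}\le\sum_\alpha s_1(\rho_\alpha).$$

By concavity, the last sum can only increase if the $\rho_\alpha$ are replaced by the occupations in another orbital basis (see also Ref. [9]). In the basis of the best determinant, these are within $\iota$ of 0 or 1. Thus $S_q^{\min}$, $S_q^{\rm NO}$ and $1-\mathcal P$ are all at most $C\iota^{9/10}$.

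Consider the event $u\le\mu_2<2u$ with $u$ large. It has probability at most $Cu^2/W^2$. Group the configurations into classes whose members differ by $\pm m_1$. Each class has at most two members, and the $H_W$-energies of different classes are at least $u$ apart.

We use one elementary estimate. If $\|\mathcal R\|\le C$, every eigenvector of $H_W+V\mathcal V+\mathcal R$ has a component of norm at most

$$C\|\mathcal R\|/u\tag{C1}$$

outside a single class. Indeed, its eigenvalue lies within $C$ of the energies of some class, and the eigenvalue equation can be inverted on the other classes. If $m_1$ moves just one particle, every vector in the span of a class is a determinant.

There are three cases.

*(i) Some bond has $|\Delta_j|<u^{3/4}$.* Then $m_1$ is that bond vector, up to sign. Equation (C1) with $\mathcal R=T$ gives $\iota\le Cu^{-2}$. The probability is at most $Cu^{7/4}/W^2$. The contribution to Eq. (20) is at most $Cu^{-1/20}/W^2$.

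In the remaining cases $\epsilon:=\max_j|\Delta_j|^{-1}\le u^{-3/4}$. We use Eq. (A4) with the sum over all bonds. The unitary $e^G$ is a change of orbitals, so it preserves $\iota$, and

$$e^GHe^{-G}=H_W+V\mathcal V+\tfrac12[G,T]+V[G,\mathcal V]+O(\epsilon^2).\tag{C2}$$

The two commutators are $O(\epsilon)$ and move at most one particle. Their diagonal part is $\sum_j(t^2/\Delta_j)(n_j-n_{j+1})$.

*(ii) All bonds have $|\Delta_j|\ge u^{3/4}$, and $m_1$ moves one particle.* Equation (C1) gives $\iota\le Cu^{-7/2}$. The contribution is at most $Cu^{2-63/20}/W^2$.

*(iii) $m_1$ moves at least two particles.* Then every bond has $|\Delta_j|\ge u$, so $\epsilon\le1/u$. An eigenvector of Eq. (C2) has the form $\alpha|x\rangle+\beta|y\rangle+O(u^{-2})$, with $y=x+m_1$. If its class has only one member, then $\iota\le Cu^{-4}$ directly.

Let $E_x,E_y$ be the diagonal entries of Eq. (C2), without the remainder. The commutators do not connect $x$ to $y$. The eigenvalue equation therefore gives $(E_x-E)\alpha=O(u^{-2})$ and $(E_y-E)\beta=O(u^{-2})$. With $\Omega=|E_y-E_x|$, it follows that $|\alpha\beta|\,\Omega\le Cu^{-2}$, and

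$$\iota\le Cu^{-4}+C\min\left(1,u^{-4}/\Omega^2\right).$$

Fix $x$, $y$, and a vector $m'$ realizing $\mu_2$. Vary $\mathbf W$ along a direction $v$ with $m_1\cdot v=1$ and $m'\cdot v=0$. On each such line, the set where all $|\Delta_j|\ge u$ consists of at most $L+1$ intervals. On each interval $E_y-E_x$ has derivative $1+O(u^{-2})$.

Hence, for every $\varepsilon>0$, the probability that $\Omega\le\varepsilon$ within this case is at most $C\varepsilon u/W^2$. Integrating $\iota^{9/10}$ against this bound gives a contribution of at most $Cu^{-1}/W^2$.

Each case contributes at most $Cu^{-1/20}/W^2$. Summing over $u=2^ku_0$, $k\ge0$, proves Eq. (20).
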